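# ROOTED TREES AND KOSZULNESS OF THE PRE-LIE OPERAD, BY CUTTING ONE EDGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A product is pre-Lie when it satisfies $(a\cdot b)\cdot c=(a\cdot c)\cdot b+a\cdot(b\cdot c-c\cdot b)$. Chapoton and Livernet proved that the operad governing such products is the operad of labelled rooted trees, and that it is Koszul. We deduce both statements from one elementary decomposition, obtained by cutting off the branch of the root that contains a chosen vertex.

## Introduction

Pre-Lie algebras go back to Gerstenhaber [G] and Vinberg [V]. Chapoton and Livernet [C-L] described their operad by rooted trees and proved that it is Koszul. Each half of this theorem now has several proofs. For the description by trees, one can construct a map out of the space of trees and check that it does not depend on the order of the branches [C-L], [O-G]. One can also construct a basis of ordered monomials [A-G], [S], [D-L] and compare it with the trees [D-L], [AK]. For Koszulness, the original proof shows that a free pre-Lie algebra is a free module over its enveloping algebra, and then reads its homology as a Tor. Later proofs use the shellability of posets of pointed partitions [C-V], [G-H-Q], or the theorem that an operad with a quadratic Gröbner basis is Koszul [H], [D-K]. The last method is quick to apply, because the homological work is done in that general theorem.

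The proof given here treats both halves at once and needs none of these tools. Fix two letters $x_r$ and $x_v$. The pre-Lie relation rewrites every multilinear monomial beginning with $x_r$ as a combination of products $a\cdot b$, where $a$ begins with $x_r$ and $b$ contains $x_v$. Among trees, the corresponding products form a basis, as one sees by cutting one edge. Comparing these two facts gives the description by trees, and shows that the multiplication $a\otimes b\mapsto a\cdot b$ is bijective. This bijection is a block of the differential of the Koszul complex, and it makes the complex exact.

The ingredients have precedents. The same rewriting underlies the monomial bases mentioned above. The triangular relation between grafting on all vertices and grafting on the root is implicit in [C-L]. It is explicit in work of Ebrahimi-Fard and Manchon, presented and extended in [AK]. The cut is classical in the enumeration of labelled trees [Lo, §4]. Separating two letters also recalls the standard factorization of Lyndon words, which has pointed analogues in [G-H-Q]. What appears to be new is that a single cut suffices for both halves of the theorem, with no order on monomials and no normal form.

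The first section proves the decomposition and identifies the operad. The second recalls the complex that computes operadic homology, with a derivation of its known formula. The third proves Koszulness. No result of [C-L] is used. From Koszul duality we quote only the homological characterization of Koszul operads in [Gi-K], which is also the starting point of [C-L].

## 1. The pre-Lie operad in terms of rooted trees

The goal of this section is Theorem 1.7. We work over an arbitrary commutative ring $K$. Operads are indexed by nonempty finite sets and described by their partial compositions $\circ_i$.

**1.1. The operad $\mathcal{PL}$.** Write $[b,c]=b\cdot c-c\cdot b$. A *pre-Lie algebra* is a $K$-module with a bilinear product such that
$$(a\cdot b)\cdot c=(a\cdot c)\cdot b+a\cdot[b,c].\tag{1}$$
In the free pre-Lie algebra on letters $x_i$, $i\in I$, let $\mathcal{PL}(I)$ be the span of the monomials containing each letter exactly once. These modules form the pre-Lie operad, the composition $m\circ_i m'$ being the substitution of $m'$ for $x_i$ in $m$.

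For $r\in I$, let $\mathcal{PL}_r(I)\subset\mathcal{PL}(I)$ be the span of the monomials whose leftmost letter is $x_r$. Thus $\mathcal{PL}(I)=\sum_r\mathcal{PL}_r(I)$.

**1.2. Rooted trees.** Let $\mathcal{RT}_r(I)$ be the free module on the trees with vertex set $I$ and root $r$, and let $\mathcal{RT}(I)=\bigoplus_r\mathcal{RT}_r(I)$. Edges point towards the root.

Let $S$ and $T$ be rooted trees on disjoint sets. For a vertex $w$ of $S$, denote by $S\triangleleft_w T$ the tree obtained by adding an edge from the root of $T$ to $w$. It has the same root as $S$. The *grafting product* is
$$S\star T=\sum_{w\in S}S\triangleleft_w T .$$
For a vertex $i$ of $S$, the *composition* $S\circ_i T$ of [C-L] is defined by replacing $i$ with $T$. The edge leaving $i$, if there is one, now leaves the root of $T$. Each edge entering $i$ now enters some vertex of $T$, and one sums over all choices of these vertices. We need not check the operad axioms, since they will follow from Theorem 1.7.

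**1.3. Lemma.** *There are linear maps $\Phi:\mathcal{PL}(I)\to\mathcal{RT}(I)$ sending $x_i$ to the one-vertex tree $i$ and satisfying $\Phi(a\cdot b)=\Phi(a)\star\Phi(b)$. They send $\mathcal{PL}_r(I)$ into $\mathcal{RT}_r(I)$, and they commute with relabelling and with the compositions $\circ_i$.*

*Proof.* The expression
$$(S\star T)\star U-S\star(T\star U)=\sum_{w,w'\in S}(S\triangleleft_w T)\triangleleft_{w'}U$$
is symmetric in $T$ and $U$, which is relation (1). So the rooted trees decorated by elements of $I$, repetitions allowed, span a pre-Lie algebra. The universal property of the free algebra then gives $\Phi$, and the claims about roots and relabelling are immediate.

The definitions also give
$$(S\star T)\circ_iU=\begin{cases}(S\circ_iU)\star T&\text{if } i\in S,\\ S\star(T\circ_iU)&\text{if } i\in T.\end{cases}$$
Indeed, in the first case the edge leaving the root of $T$ ends, on both sides, at an arbitrary vertex of $S\setminus\{i\}$ or of $U$. In the second case, both sides join the root of each term of $T\circ_iU$ to an arbitrary vertex of $S$. Substitution of monomials obeys the same two rules, and the one-vertex tree $i$ satisfies $i\circ_iU=U$. Hence $\Phi(m\circ_im')=\Phi(m)\circ_i\Phi(m')$, by induction on the length of $m$. ∎

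**1.4. Separating two labels.** Let $r$ and $v$ be distinct elements of $I$. For $\mathcal P=\mathcal{PL}$ or $\mathcal{RT}$, the product ($\cdot$ or $\star$) defines a map
$$\mu_{\mathcal P}:\bigoplus_{\substack{I=A\sqcup B\\ r\in A,\ v\in B}}\mathcal P_r(A)\otimes\mathcal P(B)\longrightarrow\mathcal P_r(I).$$

**1.5. Lemma.** *The map $\mu_{\mathcal{PL}}$ is surjective.*

*Proof.* We use induction on $\#I$. A monomial of $\mathcal{PL}_r(I)$ has the form $m\cdot c$, where $m$ begins with $x_r$. If $c$ contains $x_v$, this monomial is in the image. Otherwise $m$ contains $x_v$. By induction, $m$ is then a combination of products $a\cdot b$, where $a$ begins with $x_r$ and $b$ contains $x_v$. Both terms on the right of
$$(a\cdot b)\cdot c=(a\cdot c)\cdot b+a\cdot[b,c]$$
are in the image. ∎

**1.6. Lemma.** *The map $\mu_{\mathcal{RT}}$ is bijective.*

*Proof.* Every tree on $I$ with root $r$ is uniquely of the form $S\triangleleft_rT$ with $v\in T$: cut the last edge of the path from $v$ to $r$. Thus $S\otimes T\mapsto S\triangleleft_rT$ is a bijection between the bases of the source and the target. Now $S\star T$ is the sum of $S\triangleleft_rT$ and of trees having one edge fewer entering $r$. If trees are sorted by the number of edges entering $r$, the matrix of $\mu_{\mathcal{RT}}$ is therefore unitriangular. ∎

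For instance, take $I=\{1,2,3\}$, $r=1$ and $v=2$. The three products are
$$1\star(3\to2)=(3\to2\to1),\qquad 1\star(2\to3)=(2\to3\to1),$$
$$(3\to1)\star2=(3\to1\leftarrow2)+(2\to3\to1).$$

**1.7. Theorem.** *The compositions $\circ_i$ make $\mathcal{RT}$ an operad, and $\Phi:\mathcal{PL}\to\mathcal{RT}$ is an isomorphism of operads. Moreover $\mathcal{PL}(I)=\bigoplus_r\mathcal{PL}_r(I)$, and all the maps $\mu_{\mathcal{PL}}$ are bijective.*

*Proof.* We show by induction on $\#I$ that $\Phi:\mathcal{PL}_r(I)\to\mathcal{RT}_r(I)$ is bijective for every $r$. As the sum of the $\mathcal{RT}_r(I)$ is direct, this implies that the sum of the $\mathcal{PL}_r(I)$ is direct and that $\Phi$ is bijective on $\mathcal{PL}(I)$.

The case $\#I=1$ is clear. Otherwise take any $v\neq r$ in $I$. We have
$$\Phi\circ\mu_{\mathcal{PL}}=\mu_{\mathcal{RT}}\circ\bigoplus(\Phi\otimes\Phi).$$
The right side is bijective, by Lemma 1.6 and the induction hypothesis. So $\mu_{\mathcal{PL}}$ is injective. By Lemma 1.5 it is bijective, and hence so is $\Phi:\mathcal{PL}_r(I)\to\mathcal{RT}_r(I)$.

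Finally, by Lemma 1.3, the bijections $\Phi$ carry the operad structure of $\mathcal{PL}$ to the compositions of 1.2. ∎

**1.8. Corollary.** *The free pre-Lie algebra on a set $E$ has as a basis the rooted trees with vertices decorated by $E$, and its product is $\star$.*

*Proof.* By Theorem 1.7, this algebra is $\bigoplus_n\mathcal{RT}([n])\otimes_{S_n}(KE)^{\otimes n}$, where $[n]=\{1,\dots,n\}$. A basis is given by the $S_n$-orbits of pairs consisting of a rooted tree on $[n]$ and a map $[n]\to E$. These orbits are the decorated trees. ∎

## 2. The chain complex of a pre-Lie algebra

This section makes explicit the complex whose exactness is to be proved. Its content is known: the complex is due to Nijenhuis [N], the dual operad is the operad Perm of [Ch], and their relation to $\mathcal{PL}$ is in [C-L]. Here $K$ is a field of characteristic zero, as in the corresponding part of [C-L].

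**2.1. Operadic homology.** We recall the definitions of [Gi-K]. Let $\mathcal P$ be generated by one binary product without symmetry, subject to an $S_3$-stable space $R$ of relations among the twelve multilinear monomials in $x_1,x_2,x_3$. Make these monomials pairwise orthogonal, with
$$\langle x_i(x_jx_k),x_i(x_jx_k)\rangle=-\langle(x_ix_j)x_k,(x_ix_j)x_k\rangle=\operatorname{sgn}(i,j,k).$$
The *dual operad* $\mathcal P^!$ is defined by the relations $R^\perp$.

The *chain complex* of a $\mathcal P$-algebra $L$ is the cofree graded $\mathcal P^!$-coalgebra on $L$ placed in degree $1$, with the coderivation induced by the product. In the finite-dimensional case, it is the dual of the free graded $\mathcal P^!$-algebra on $L^*$, with the degree $1$ derivation $D$ given on generators by $(D\xi)(a\otimes b)=-\xi(a\cdot b)$. The overall sign has no effect on homology.

We use the following characterization [Gi-K, §4.2]: *$\mathcal P$ is Koszul if and only if the chain complex of every free $\mathcal P$-algebra has homology only in degree $1$.*

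**2.2. Proposition.** *The chain complex of a pre-Lie algebra $L$ is given by $\mathrm{CPL}_{k+1}(L)=L\otimes\Lambda^k(L)$, for $k\geq0$, and*
$$\begin{aligned}d(a_0\otimes a_1\wedge\dots\wedge a_k)={}&\sum_{1\le j\le k}(-1)^j\,(a_0\cdot a_j)\otimes a_1\wedge\cdots\widehat{a_j}\cdots\wedge a_k\\&-\sum_{1\le i<j\le k}(-1)^{i+j}\,a_0\otimes[a_i,a_j]\wedge a_1\wedge\cdots\widehat{a_i}\cdots\widehat{a_j}\cdots\wedge a_k.\end{aligned}\tag{2}$$

*Proof.* The space $R$ is spanned by the three elements
$$(x_ix_j)x_k-x_i(x_jx_k)-(x_ix_k)x_j+x_i(x_kx_j),\qquad\operatorname{sgn}(i,j,k)=1.$$
Such an element pairs to $-1$ with each of the four monomials beginning with $x_i$, and to $0$ with the others. So $R^\perp$ is spanned by the differences of monomials with the same first letter. The dual relations are therefore $(ab)c=a(bc)=(ac)b$, and the free graded algebra for these relations on a space $W$ in degree $1$ is $W\otimes\Lambda(W)$. This gives the spaces $\mathrm{CPL}_{k+1}(L)$.

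By naturality, it suffices to check (2) when $L$ is free on finitely many letters. Its homogeneous components are then finite-dimensional, and we dualize component by component. For $\xi\in L^*$ and $\omega\in\Lambda^{k-1}(L^*)$, the Leibniz rule reads
$$D(\xi\omega)=(D\xi)\,\omega-\xi\,D'\omega .$$
Here $D'$ is the derivation of $\Lambda(L^*)$ that sends a generator $\eta$ to the image of $D\eta$ in $\Lambda^2(L^*)$, namely the form $(a,b)\mapsto-\eta([a,b])$. Evaluated on $a_0\otimes a_1\wedge\dots\wedge a_k$, the two terms give the values of $\xi\omega$ on the two lines of (2). ∎

Up to sign, (2) is the Chevalley–Eilenberg differential of the Lie algebra $(L,[-,-])$ with coefficients in $L$, which is a right module by (1). It therefore defines a complex $\mathrm{CPL}(L)$ over any commutative ring.

## 3. Koszulness of the pre-Lie operad

It remains to compute the homology of a free pre-Lie algebra. We do so on multilinear parts, where $\mu_{\mathcal{PL}}$ is a block of the differential.

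Let $L$ be free on the letters $x_i$, $i\in I$. Denote by $C(I)$ the subcomplex of $\mathrm{CPL}(L)$ in which each letter occurs exactly once. For $J\subset I$, let $\Lambda_J$ be the part of $\Lambda(L)$ in which the letters indexed by $J$ occur once and the others do not occur; in particular $\Lambda_\emptyset=K$. It is the direct sum, over the partitions of $J$ into blocks $B_1,\dots,B_k$, of the modules $\mathcal{PL}(B_1)\otimes\dots\otimes\mathcal{PL}(B_k)$, one order of the blocks being chosen for each partition.

**3.1. Proposition.** *Over any commutative ring, the complex $C(I)$ is exact when $\#I\geq2$.*

*Proof.* The differential changes the first tensor factor only by multiplying it on the right. By Theorem 1.7, $C(I)$ is therefore the direct sum of the subcomplexes
$$C_r(I)=\bigoplus_{r\in A\subset I}\mathcal{PL}_r(A)\otimes\Lambda_{I\setminus A}.$$
Fix $r$, choose $v\neq r$, and write $C_r(I)=X\oplus Y$, where $x_v$ lies in the first factor in $X$ and in the exterior factor in $Y$. In $Y$, put the block containing $v$ at the head of the exterior product. Then, with $J$ running over the subsets of $I$ that contain $r$ and $v$,
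$$X=\bigoplus_J\mathcal{PL}_r(J)\otimes\Lambda_{I\setminus J},\qquad Y=\bigoplus_J\Bigl(\bigoplus_{\substack{J=A\sqcup B\\ r\in A,\ v\in B}}\mathcal{PL}_r(A)\otimes\mathcal{PL}(B)\Bigr)\otimes\Lambda_{I\setminus J}.$$

Let $p$ be the projection onto $X$ along $Y$. When $b$ contains $x_v$, only one term of (2) moves $x_v$ into the first factor, so
$$pd\,(a\otimes b\wedge\omega)=-(a\cdot b)\otimes\omega .$$
Thus $pd:Y\to X$ is the direct sum over $J$ of the maps $-\mu_{\mathcal{PL}}\otimes\mathrm{Id}$. It is bijective by Theorem 1.7.

Given a cycle $z\in C_r(I)$, choose $y\in Y$ with $pd(y)=p(z)$. Then $z-dy$ lies in $Y$ and is killed by $pd$. Hence $z=dy$. ∎

**3.2. Theorem.** *Over a field of characteristic zero, the operad $\mathcal{PL}$ is Koszul.*

*Proof.* Let $L$ be the free pre-Lie algebra on a vector space $V$. Substituting vectors for letters gives an isomorphism of complexes
$$\mathrm{CPL}(L)\simeq\bigoplus_{n\geq1}C([n])\otimes_{S_n}V^{\otimes n}.$$
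The functor $-\otimes_{S_n}V^{\otimes n}$ is exact in characteristic zero, so the summands with $n\geq2$ are exact by Proposition 3.1. The summand with $n=1$ is $V$, in degree $1$. The characterization recalled in 2.1 now applies. ∎
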